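\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Moment of Inertia of an Interacting Trapped Bose Gas at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moment of inertia of a harmonically trapped Bose gas with repulsive forces, defined by linear response, is rigorously derived from the many-body hamiltonian in the Gross-Pitaevskii limit. For every $T/T_c<1$ its deviation from the rigid value is proportional to the number of condensed atoms, with a coefficient that we determine exactly. The two-fluid law of the ideal gas survives at any coupling in axially symmetric traps. In deformed traps it fails, the contribution of the condensate being strictly larger than the usual irrotational expression.
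\end{abstract}

\maketitle

The irrotational flow of trapped condensates has been observed in the scissors mode and in the expansion of rotating clouds \cite{exp}. These experiments are interpreted as a quenching of the moment of inertia. The purpose of this letter is to derive this quenching, at finite temperature, from the microscopic hamiltonian of an interacting gas.

The moment of inertia $\Theta$ is the linear response of the angular momentum $J_z$ to the perturbation $-\omega J_z$. Superfluidity is signalled by its deviation from $\Theta_{rig}=m\langle\sum_i(x_i^2+y_i^2)\rangle$. For the ideal gas Stringari \cite{stringari} found
\begin{equation}
\Theta=\epsilon_0^2\,mN_0\langle x^2+y^2\rangle_0+m(N-N_0)\langle x^2+y^2\rangle_{nc},
\qquad
\epsilon_0=\frac{\langle x^2-y^2\rangle_0}{\langle x^2+y^2\rangle_0},
\label{ideal}
\end{equation}
where the two averages refer to the condensate and to the thermal cloud. He argued from mean field theory that (\ref{ideal}) should remain true for weak interactions. Later work includes finite-$N$ calculations \cite{brosens}, self-consistent mean field theory \cite{gps} and an exact relation between $\Theta$ and the quadrupole response \cite{zambelli}.

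The rigorous results closest to ours concern the Gross-Pitaevskii (GP) limit. Superfluidity of the ground state was proved in \cite{lsy,ls}, with $N\to\infty$ taken at fixed velocity, which does not control the linear response. At finite temperature Deuchert, Seiringer and Yngvason \cite{dsy} proved condensation in the nonrotating gas and obtained its free energy up to $o(N)$. We are not aware of a previous many-body derivation of $\Theta$ in this limit.

In the following we set $\hbar=m=k_B=\omega_x\omega_y\omega_z=1$ and consider
\begin{equation}
H=\sum_i h_i+\sum_{i<j}v_n(\br_i-\br_j),\qquad
h=-\tfrac12\nabla^2+v_{ext},\qquad v_n(\br)=n^2v(n\br),
\label{H}
\end{equation}
with $v_{ext}=\frac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)$. The potential $v\ge0$ is radial, bounded and of finite range. Let $f$ solve $-\nabla^2f+vf=0$ with $f\to1$ at infinity, and let $g=\int vf>0$. The scattering length of $v_n$ is $g/4\pi n$, and $g$ need not be small. The GP equation
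\begin{equation}
(h+g\phi^2)\phi=\mu\phi,\qquad \phi>0,\qquad \int\phi^2=1
\label{GP}
\end{equation}
fixes $\phi$ and $\mu$. We use the grand canonical ensemble with this chemical potential and let $n\to\infty$ with
\begin{equation}
1\le T=1/\beta\le c_0n^{1/3},
\label{range}
\end{equation}
where $c_0$ is arbitrary. As shown below, $n$ plays the role of $N_0$ and (\ref{range}) covers every value of $T/T_c<1$. We will prove that, uniformly in this range,
\begin{equation}
\Theta_{rig}-\Theta=n\sigma+o(n),\qquad
\sigma=\inf_S\int\phi^2\,|\hat{\bf z}\times\br-\nabla S|^2 .
\label{main}
\end{equation}
Notice that for $T\sim T_c$ each term on the left is of order $n^{4/3}$.

In the first part of the work we estimate the grand potential accurately enough to show that the condensate does not respond to transverse fields. In the second part we use Feynman paths to show that the thermal cloud rotates rigidly.

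Throughout, $n$ is large and $C,c$ are positive constants independent of $n$ and $T$. The symbol $\|\cdot\|$ is the $L^2$ or operator norm, $\|\cdot\|_p$ is the $L^p$ norm and $\|u\|_h^2=\langle u,hu\rangle$. We often use Sobolev's inequality $\|u\|_p\le C\|u\|_h$ ($2\le p\le6$) and the oscillator bounds
\begin{equation}
0\le e^{-\tau h}(\br,\br')\le C\tau^{-3/2}e^{-c\tau},\qquad
\Tr e^{-\tau h}\le C\tau^{-3}e^{-c\tau}.
\label{heat}
\end{equation}
Since the domains of $h,h^2,\dots$ are closed under multiplication, iteration of (\ref{GP}) shows that $\phi$ belongs to all of them.

We first need the stability of the functional $\cE(u)=\langle u,(h-\mu)u\rangle+\frac g2\|u\|_4^4$. With $\cE_0=\cE(\phi)<0$ one has, for $u$ of any norm,
\begin{equation}
\cE(u)-\cE_0=\langle u,(h+g\phi^2-\mu)u\rangle+\frac g2\,\big\||u|^2-\phi^2\big\|^2\ge c\,d(u)^2,
\label{stab}
\end{equation}
where $d(u)=\min_\vartheta\|u-e^{i\vartheta}\phi\|_h$. In fact, up to a phase, $u=\alpha\phi+u_\perp$ with $\alpha\ge0$ and $u_\perp\perp\phi$. The first term controls $\|u_\perp\|_h^2$, because $\phi$ is the nondegenerate ground state of $h+g\phi^2$. The pointwise bound $|\alpha-1|\phi^2\le\big||u|^2-\phi^2\big|+\phi|u_\perp|$ then controls $\alpha-1$.

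For a vector field $\bA$ we define $j_\bA=\frac12({\bf p}\cdot\bA+\bA\cdot{\bf p})$, $J_\bA=\sum_i(j_\bA)_i$ and the static response $\chi(\bA)=\int_0^\beta d\tau\langle e^{\tau H}J_\bA e^{-\tau H}J_\bA\rangle\ge0$. Thus $\Theta=\chi(\hat{\bf z}\times\br)$. Let $W$ and $\bB$ be a fixed function and a fixed vector field, both smooth and of compact support, with $\nabla\cdot(\phi^2\bB)=0$. This transversality condition means $j_\bB\phi=0$. We introduce
\begin{equation}
e^{-\beta\Omega(\lambda,t)}=\Tr e^{-\beta[H-\mu\hat N-\lambda J_\bB+t\sum_iW(\br_i)]},
\qquad
L=\sum_{1\le\ell\le T}\frac1\ell\Tr e^{-\ell\beta(h-\mu)} ,
\end{equation}
and show that, for $|\lambda|,|t|\le\lambda_0$ with $\lambda_0>0$ small but independent of $n$ and $T$,
\begin{eqnarray}
\Omega(0,0)&\le& n\cE_0-TL+CTn^{1/6},\label{upper}\\
\Omega(\lambda,t)&\ge& n\cE_0-TL+nt\int\phi^2W-Cnt^2-CTn^{1/6}.\label{lower}
\end{eqnarray}

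The upper bound follows from two known theorems. First, the ground state energy of (\ref{H}) with $n$ atoms is at most $n(\cE_0+\mu)+C$ \cite{nnrt}. Second, if a state of finitely many bosonic modes, with finite mean particle number, is displaced by a centered, phase-invariant Gaussian random field of covariance $\gamma_0$, the resulting mixture has at least the entropy obtained by starting from the vacuum \cite{ghg}. The latter is the entropy of an ideal gas with one-body density matrix $\gamma_0$.

We take an $n$-atom state built on finitely many oscillator modes, with energy within $1$ of the ground state, and displace it with $\gamma_0=(e^{\beta h_+}-1)^{-1}$, where $h_+=\max(h-\mu,1)$. Here $\gamma_0$ is restricted to a finite number of modes, eventually sent to infinity. Since $h_+\ge ch$, Eq.~(\ref{heat}) gives $\gamma_0(\br,\br)\le CT^{3/2}$ and $\Tr\gamma_0\le CT^3$. By Wick's rule the displacement adds to $\langle H-\mu\hat N\rangle$ the amount $\Tr(h-\mu)\gamma_0\le\Tr h_+\gamma_0$, plus direct and exchange terms bounded by
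$2\|v_n\|_1(n+\Tr\gamma_0)\sup_\br\gamma_0(\br,\br)\le CT^{3/2}$. The variational principle then gives
\begin{equation}
\Omega(0,0)\le n\cE_0-T\sum_{\ell\le T}\frac1\ell\Tr e^{-\ell\beta h_+}+CT^{3/2}.
\end{equation}
As $h_+$ and $h-\mu$ differ only on finitely many modes, the sum is $L+O(1+\ln T)$. This proves (\ref{upper}).

For the lower bound we combine the c-number substitution of Refs.~\cite{cnumber,ls} with the completion of the square of Refs.~\cite{bfs,nnrt}. Let $P$ project on the modes with $h\le\Lambda=n^{1/24}$ and let $Q=1-P$. From (\ref{heat}), $\Tr P\le C\Lambda^3$ and $P(\br,\br)\le C\Lambda^{3/2}$. We replace the field operator by $\psi=\sqrt n\,u+\xi$, where $u=Pu$ is a c-number and $\xi$ contains the $Q$ modes. The Berezin-Lieb inequality \cite{cnumber} states that
\begin{equation}
e^{-\beta\Omega(\lambda,t)}\le\int du\ {\rm Tr}_Q\,e^{-\beta H(u)} .
\label{BL}
\end{equation}
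Here $du=\prod_kd^2z_k/\pi$, the $z_k$ being the components of $\sqrt n\,u$, and $H(u)$ is obtained by applying $\exp(-\sum_k\partial_{z_k}\partial_{\bar z_k})$ to the substituted, normally ordered hamiltonian.

The derivatives subtract at most $C\Lambda^4$ from the one-body part. In the interaction they add a positive constant and subtract
\[
\iint v_n(\br-\br')\big[P(\br',\br')\psi^\dagger(\br)\psi(\br)+P(\br,\br')\psi^\dagger(\br)\psi(\br')\big]\le\eta\int\psi^\dagger\psi ,
\]
with $\eta=C\Lambda^{3/2}/n$. Therefore
\begin{equation}
H(u)\ge\int\psi^\dagger b\,\psi+H_{int}-C\Lambda^4,\qquad b=h-\mu-\eta+tW-\lambda j_\bB ,
\end{equation}
where $H_{int}$ is the interaction written in terms of $\psi$.

We now put $s=\min(1,M/\|u\|_h^2)$, with a constant $M$ to be fixed below, and
\[
w=\sqrt s\,u,\qquad f_n(\br)=f(n\br),\qquad U=nv_nf_n,\qquad K(\br,\br')=U(\br-\br')w(\br)w(\br').
\]
Notice that $U\ge0$, $\int U=g$ and $\|w\|_h^2\le M$. We also write $I(w)=\iint U(\br-\br')|w(\br)|^2|w(\br')|^2$, and $I_f(w)$ for the same integral with $Uf_n$ in place of $U$. Expanding the inequality $\iint v_nO^\dagger O\ge0$ with $O=\psi(\br)\psi(\br')-nf_n(\br-\br')w(\br)w(\br')$, one finds
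\begin{eqnarray}
H(u)&\ge& n\big[\langle u,bu\rangle+sI(u)-\tfrac12I_f(w)\big]+H_2+\sqrt n\int(G\xi^\dagger+{\rm h.c.})-C\Lambda^4,\label{square}\\
H_2&=&\int\xi^\dagger b_Q\xi+\frac12\iint(K\xi^\dagger\xi^\dagger+{\rm h.c.}),
\end{eqnarray}
where $b_Q=QbQ$ and $G=Q[tWu-\lambda j_\bB u+(U*|w|^2)u]$.

The pairing term in $H_2$ is a weak perturbation. Since $(b-h)^2\le Ch$, on the range of $Q$ one has $b_Q\ge h-C\sqrt h$ and $\|(b_Q-h)h^{-1}\|\le\frac12$. Hence
\begin{equation}
b_Q\ge h/2\ge\Lambda/2,\qquad b_Q^{-1}\le h^{-1}+Ch^{-3/2},\qquad b_Q^{-2}\le4h^{-2}.
\label{bQ}
\end{equation}
On the other hand $\|K\|\le g\|w\|_\infty^2\le C\|\nabla w\|\,\|\nabla^2w\|\le C\Lambda^{1/2}$. The classical quadratic form of $H_2$ is thus at least $\Lambda/4$ times the squared norm, and a shift of $\xi$ removes the linear term in (\ref{square}) at a cost not exceeding $4n\|G\|^2/\Lambda$.

The partition function of $H_2$ is given by the standard Gaussian formula
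\begin{equation}
\ln{\rm Tr}_Q\,e^{-\beta H_2}=\sum_{\ell\ge1}\frac1\ell\Tr e^{-\ell\beta b_Q}-\frac12\sum_{k=-\infty}^{\infty}\Tr\ln(1-Y_k\overline{Y_k}),
\label{gauss}
\end{equation}
where $Y_k=(b_Q-2\pi ikT)^{-1}QKQ$ and the bar denotes the complex conjugate kernel. (One may first keep finitely many $Q$ modes, since the following bounds do not depend on their number.)

In the first sum the terms with $\ell>T$ contribute at most $C$, by (\ref{heat}) and (\ref{bQ}). For $\tau=\ell\beta\le1$ we write $h-\lambda j_\bB=\frac12({\bf p}-\lambda\bB)^2+v_{ext}-\frac12\lambda^2\bB^2$. The min-max principle and the diamagnetic and Golden-Thompson inequalities \cite{simon} give
\[
\Tr e^{-\tau b_Q}\le\int d\br\,e^{-\tau h}(\br,\br)\,e^{\tau(\mu+\eta-tW+\lambda^2\bB^2/2)}
\le\Tr e^{-\tau(h-\mu)}+C\eta\tau^{-2}+C\tau^{-1/2}.
\]
The first sum is therefore at most $L+CT^{1/2}$.

Since $\|Y_k\|\le\frac12$, each logarithmic trace in (\ref{gauss}) is bounded in modulus by $(1+\|Y_k\|^2)\Tr Y_k^\dagger Y_k$. We use $\sum_k[E^2+(2\pi kT)^2]^{-1}\le(2TE)^{-1}+E^{-2}$, which also implies $\sum_k\|Y_k\|^2\le C$. With (\ref{bQ}), the second term of (\ref{gauss}), multiplied by $T$, is at most
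\begin{equation}
\tfrac14m_1+Cm_{3/2}+CTm_2,\qquad m_p=\Tr K^\dagger h^{-p}K .
\label{moments}
\end{equation}
To evaluate $m_1$ we use $0\le h^{-1}(\br,\br')\le1/2\pi|\br-\br'|$, the inequality $2|w(\br)w(\br')|\le|w(\br)|^2+|w(\br')|^2$, and the scattering equation in the form $U*(4\pi r)^{-1}=n(1-f_n)$. The result is
\begin{equation}
\tfrac14m_1\le\tfrac n2\,[I(w)-I_f(w)]\le Cn .
\label{m1}
\end{equation}
For $p>3/2$ the kernel of $h^{-p}$ is bounded, by (\ref{heat}), so that $m_p\le C\int|w|^2(U*|w|)^2\le C$. H\"older's inequality then gives $m_{3/2}\le m_1^{1/6}m_{8/5}^{5/6}\le Cn^{1/6}$.

When (\ref{m1}) is combined with (\ref{square}) the terms in $I_f$ cancel. Using $sI(u)-\frac12I(w)\ge\frac s2I(u)$ we obtain
\begin{equation}
-T\ln{\rm Tr}_Q\,e^{-\beta H(u)}\ge n\Big[\langle u,bu\rangle+\frac s2I(u)-\frac4\Lambda\|G\|^2\Big]-TL-CTn^{1/6}.
\label{fixedu}
\end{equation}

It remains to estimate the bracket. Since $U$ has range $C/n$,
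\[
\big|I(u)-g\|u\|_4^4\big|\le\frac Cn\,\big\||u|^2\big\|_3\,\big\|\nabla|u|^2\big\|_{3/2}\le\frac Cn\|u\|_h^4 .
\]
Hence $\langle u,(h-\mu)u\rangle+\frac s2I(u)\ge\cE(w)/s-C\|u\|_h^2/n$. We fix $M\ge4\|\phi\|_h^2$ so large that, by (\ref{stab}), $\cE(w)\ge cM$ whenever $\|w\|_h^2=M$. For $s<1$ we then have $\cE(w)/s\ge c\|u\|_h^2$ and $\frac12\|u\|_h\le d(u)\le2\|u\|_h$. Together with (\ref{stab}) for $s=1$, this gives $\cE(w)/s\ge\cE_0+c\,d(u)^2$ for all $u$.

Writing $d=d(u)$, the perturbations obey
\[
|\langle u,j_\bB u\rangle|\le Cd^2,\qquad\|j_\bB u\|\le Cd,\qquad
\Big|\int(|u|^2-\phi^2)W\Big|\le C(d+d^2),
\]
where the first two bounds follow from $j_\bB\phi=0$. The cubic term in $G$ has norm at most $C(d+1/n)$. For $s<1$ this follows from $\|(U*|w|^2)u\|\le g\|w\|_6^2\|u\|_6$. For $s=1$ the same H\"older estimate shows that the cubic term is Lipschitz in $u$ on the ball $\|u\|_h^2\le M$. At $u=\phi$ it differs by $O(1/n)$ from $Qg\phi^3=Q(\mu-h)\phi$, whose norm is smaller than any inverse power of $\Lambda$. Thus $\|G\|\le C(d+|t|+1/n)$.

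For small $\lambda_0$ and large $n$ all the errors proportional to $d^2$ can be absorbed, and the bracket in (\ref{fixedu}) is at least $\cE_0+t\int\phi^2W-Ct^2-C\eta+cd^2$. Finally, since $\beta n\ge1$ and $d^2\ge c\|u\|^2-C$, one has $\int du\,e^{-c\beta nd^2}\le(Cn)^{{\rm Tr}P}$. The integration in (\ref{BL}) then costs at most $CT\Lambda^3\ln n\le CTn^{1/6}$, and (\ref{lower}) is proved.

Equations (\ref{upper}) and (\ref{lower}) determine the grand potential with an error $O(n^{1/2})$ even for $T\sim T_c$. This accuracy gives access to the linear response. The function $Z(\lambda)=e^{-\beta\Omega(\lambda,0)}$ is analytic, even by time reversal, and logarithmically convex on the real axis. The Trotter formula and H\"older's inequality give $|Z(\lambda)|\le Z({\rm Re}\,\lambda)$. Since $Z(\lambda_0)\le Z(0)\exp(Cn^{1/6})$, we have $|Z(\lambda)|\le CZ(0)$ in the disk $|\lambda|\le\lambda_0n^{-1/6}$. Cauchy's estimate yields
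\begin{equation}
\chi(\bB)=TZ''(0)/Z(0)\le CTn^{1/3}\le Cn^{2/3}.
\label{transverse}
\end{equation}
In a normal fluid of the same density this response would be of order $n$.

The same bounds fix the equilibrium density $\rho$. Concavity of $\Omega$ in $t$, with $t=\pm n^{-1/4}$, gives
\begin{equation}
\int\rho\,W=n\int\phi^2W+O(n^{3/4}).
\label{density}
\end{equation}
Furthermore the proof of (\ref{lower}) does not use the normalization of $\phi$. It holds, with $\cE_0=\min\cE$, for any trap frequencies and any $\mu$ above the lowest level of $h$. We can therefore also use the concavity of $\Omega$ in $\mu$, $\omega_x^2$ and $\omega_y^2$, taking difference quotients on both sides and sending the increment to zero after $n\to\infty$. The derivatives of $\cE_0$ are given by the Hellmann-Feynman theorem, while $TL=\zeta(4)T^4/\omega_x\omega_y\omega_z+O(T^3)$ and $T\partial_\mu L=\zeta(3)T^3+O(T^2)$. One finds
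\begin{eqnarray}
N\equiv\langle\hat N\rangle&=&n+\zeta(3)T^3+o(n),\label{N}\\
\Theta_{rig}&=&n\langle x^2+y^2\rangle_0+\zeta(4)T^4(\omega_x^{-2}+\omega_y^{-2})+o(n+T^4),\label{rig}
\end{eqnarray}
where $\langle\ \rangle_0$ is now the average with weight $\phi^2$. Thus $n/N=1-(T/T_c)^3+o(1)$, with $T_c=(N/\zeta(3))^{1/3}$, which is the condensate fraction of Ref.~\cite{dsy}.

We also note that, for any fixed trap and $\mu$, the partition function lies between $1$ and $e^{Cn}$. Comparing $\mu+1$ with $\mu$ gives $\langle e^{\beta\hat N}\rangle\le e^{Cn}$. Values of $\hat N$ above $2CTn$ then have exponentially small weight and, as $N\le Cn$,
\begin{equation}
\langle\hat N^2\rangle\le CTn^2 .
\label{N2}
\end{equation}

We now turn to the thermal cloud and use the representation of the Bose gas as a gas of Brownian loops \cite{ginibre}. A loop $X$ containing $\ell$ atoms has duration $\ell\beta$ and weight
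\[
\nu(dX)=\frac1\ell\,d\br\,{\cal W}^{\ell\beta}_{\br\br}(dX)\,\exp\Big[\ell\beta\mu-\int_0^{\ell\beta}v_{ext}(X(\tau))d\tau-V_0(X)\Big].
\]
Here ${\cal W}^\tau_{\br\br}$ is the conditional Wiener measure, of mass $(2\pi\tau)^{-3/2}$, and $V_0\ge0$ is the interaction among the atoms of the loop. Two loops interact through
\[
V(X,X')=\sum_{k=0}^{\ell-1}\sum_{k'=0}^{\ell'-1}\int_0^\beta d\tau\,v_n\big(X(\tau+k\beta)-X'(\tau+k'\beta)\big)\ge0 .
\]
If $V(X)$ is the interaction of an added loop $X$ with all the loops of the gas, the distributions of one and of two loops are
\begin{equation}
\nu(dX)\,\langle e^{-V(X)}\rangle,\qquad
\nu(dX)\,\nu(dX')\,e^{-V(X,X')}\langle e^{-V(X)-V(X')}\rangle .
\label{corr}
\end{equation}

Let $\cA(X)=\oint_X\bA\cdot d\br$, understood as a Stratonovich integral, and let $\cA$ be its sum over all the loops. The substitution ${\bf p}\to{\bf p}-\lambda\bA$ multiplies the partition function by $\langle e^{i\lambda\cA}\rangle$ \cite{simon}. Two derivatives at $\lambda=0$ give the area formula of Ref.~\cite{skc},
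\begin{equation}
D(\bA)\equiv\int\rho\,\bA^2-\chi(\bA)=T\langle\cA^2\rangle .
\label{area}
\end{equation}
It shows that $\sqrt D$ obeys the triangle inequality and vanishes on gradients. Moreover $D(\bA)\le\int\rho\bA^2$ and $D(\hat{\bf z}\times\br)=\Theta_{rig}-\Theta$.

We call a loop short if $\ell\le T$ and long otherwise, and split the density accordingly as $\rho=\rho_{short}+\rho_{long}$. From (\ref{heat}) and (\ref{corr}), $\rho_{short}\le CT^{3/2}$.

The long loops stay close to the center of the trap. Let $\tau_0=\lfloor T\rfloor\beta\in[\frac12,1]$, and let $N_R$ be the number of atoms in long loops whose path, followed for a time $\tau_0$, visits the region $r\ge R$. We use (\ref{corr}) and drop all the interactions involving this piece of the loop. What is left is an open path of arbitrary length, whose total weight is the one-body density matrix $\gamma$ \cite{ginibre}. Thus $\langle N_R\rangle\le e^\mu\Tr k_R\gamma\le e^\mu N\|k_R\|$, where the symmetric kernel $k_R$ is the part of $e^{-\tau_0h}$ due to paths visiting $r\ge R$. Such a path either stays in $r\ge R/2$, where $v_{ext}\ge cR^2$, or moves by at least $R/2$, which has probability at most $Ce^{-cR^2}$. Hence $\|k_R\|\le\sup_\br\int k_R(\br,\br')d\br'\le Ce^{-cR^2}$, and
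\begin{equation}
\int_{r\ge R}\rho_{long}\le\langle N_R\rangle\le Cn\,e^{-cR^2}.
\label{long}
\end{equation}

The short loops instead have almost independent orientations. Let $\bA$ be smooth, with first derivatives bounded by $C$. On a loop of duration $\tau\le1$ based at $\br$ we may subtract from $\bA$ the constant $\bA(\br)$. Brownian scaling then bounds the $2k$-th moment of $\cA(X)$, in the normalized bridge measure, by $C\tau^{2k}$. The Schwarz inequality and the oscillator kernel for the potential $2v_{ext}$ give
\begin{equation}
\int{\cal W}^\tau_{\br\br}(dX)\,e^{-\int v_{ext}}|\cA(X)|^k\le C\tau^{k-3/2}e^{-c\tau r^2},\qquad k=1,2 .
\label{bridge}
\end{equation}
Denoting by $\nu_s$ the restriction of $\nu$ to short loops, we deduce
\begin{equation}
\int\nu_s\,\cA^2\le CT,\qquad\int\nu_s\,\ell\,|\cA|\le CT^2,\qquad
\int\nu_s(dX)\,|\cA(X)|\,V(X,X')\le\frac{C\ell'}{n}.
\label{three}
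\end{equation}
For the last bound we moved the base point of $X$ to the time at which $v_n$ acts. The sum over $k$ cancels the factor $1/\ell$, and (\ref{bridge}) leaves $C\ell'\beta\|v_n\|_1\sum_{\ell\le T}(\ell\beta)^{-1/2}$.

Let $\cA_s$ be the sum of $\cA(X)$ over the short loops. The diagonal terms in $\langle\cA_s^2\rangle$ give at most $CT$. In the other terms we use (\ref{corr}) and replace $e^{-V(X,X')}$ by $1$. Since $0\le1-e^{-V}\le V$, the error is at most $CT^2/n$. Reversing a single loop preserves $\nu$ and changes the sign of $\cA(X)$, so that $\int\nu_s\,\cA=0$. Therefore, by (\ref{three}) and (\ref{N2}),
\begin{equation}
\langle\cA_s^2\rangle\le CT+\Big\langle\Big[\int\nu_s(dX)\,\cA(X)\big(1-e^{-V(X)}\big)\Big]^2\Big\rangle
\le CT+\frac{C\langle\hat N^2\rangle}{n^2}\le CT .
\label{short}
\end{equation}

We apply this result to $\bA_{out}=(1-\kappa)\,\hat{\bf z}\times\br$. Here $0\le\kappa\le1$ is smooth, equal to $1$ for $r\le R=\ln n$ and to $0$ for $r\ge2R$, with $|\nabla\kappa|\le C/R$. For this field $\cA=\cA_s$ unless $N_R\ge1$, so that
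$\langle\cA^2\rangle\le\langle\cA_s^2\rangle+\langle\cA^4\rangle^{1/2}\langle N_R\rangle^{1/2}$.
A rough bound on the fourth moment is sufficient. For real $\lambda$, the average $\langle e^{\lambda\cA}\rangle$ corresponds to an imaginary vector potential. Dropping the antihermitian part of the hamiltonian, as we did before (\ref{transverse}), bounds it by the ratio of the partition functions for the potentials $v_{ext}-\frac12\lambda^2\bA_{out}^2$ and $v_{ext}$. For a small fixed $\lambda$ the first potential exceeds $v_{ext}/2$, and the ratio is at most $e^{Cn}$. By logarithmic convexity in $\lambda^2$ it is at most $C$ for $\lambda^2=c/n$. Hence $\langle\cA^4\rangle\le Cn^2$, and (\ref{long}) and (\ref{short}) yield
\begin{equation}
D(\bA_{out})\le CT^2\le Cn^{2/3}.
\label{outer}
\end{equation}

The two parts can now be joined. In the Hilbert space with norm $\|\bA\|_\phi^2=\int\phi^2\bA^2$, consider the fields $\bB=\phi^{-2}\nabla\times{\bf F}$ and $\nabla S$, with ${\bf F}$ and $S$ smooth and of compact support. The two families are orthogonal and their sum is dense. In fact a field orthogonal to every $\bB$ has zero curl and is a gradient, and its potential can be approximated by truncating large values, cutting off at large distances and smoothing. Thus $\sqrt\sigma$ is the norm of the projection of $\hat{\bf z}\times\br$ on the closure of the first family. It is positive because $\hat{\bf z}\times\br$ has nonzero curl. For any $\delta>0$ we can choose $\bB$ and $S$, independent of $n$, such that $\bA'=\hat{\bf z}\times\br-\bB-\nabla S$ obeys $\|\bA'\|_\phi\le\delta$. Then $\big|\|\bB\|_\phi-\sqrt\sigma\big|\le\delta$ and, for large $n$,
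\begin{equation}
\hat{\bf z}\times\br=\bB+\nabla S+\kappa\bA'+\bA_{out}.
\end{equation}

By (\ref{transverse}) and (\ref{density}), $D(\bB)=n\|\bB\|_\phi^2+o(n)$. By (\ref{density}), (\ref{long}) and the bound on $\rho_{short}$,
\[
D(\kappa\bA')\le CT^{3/2}(\ln n)^5+\int\rho_{long}\,\bA'^2\le n\delta^2+o(n).
\]
The triangle inequality and (\ref{outer}) give $\big|\sqrt{(\Theta_{rig}-\Theta)/n}-\sqrt\sigma\big|\le2\delta+o(1)$. Since $\delta$ is arbitrary, Eq.~(\ref{main}) is proved. Using (\ref{rig}), we arrive at
\begin{eqnarray}
\Theta&=&n\,\theta_0+\zeta(4)T^4(\omega_x^{-2}+\omega_y^{-2})+o(n+T^4),\label{final}\\
\theta_0&=&\langle x^2+y^2\rangle_0-\sigma=\sup_S\int\phi^2\big[2(\hat{\bf z}\times\br)\cdot\nabla S-|\nabla S|^2\big].\label{theta0}
\end{eqnarray}

These equations have a simple meaning. The thermal cloud rotates rigidly, while the condensate chooses the potential flow closest to a rigid rotation. A variational problem of this type, with the total density as weight, was introduced by Leggett \cite{leggett} as an upper bound on the superfluid response. Equation (\ref{main}) shows that the exact answer is obtained with the density of the condensate alone.

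We can now decide when (\ref{ideal}) holds in the interacting gas. Its thermal term coincides with the one in (\ref{final}), and the choice $S=\epsilon_0xy$ in (\ref{theta0}) gives
\begin{equation}
\theta_0\ge\epsilon_0^2\langle x^2+y^2\rangle_0 .
\label{strict}
\end{equation}
Equality holds if and only if $\nabla\cdot[\phi^2(\hat{\bf z}\times\br-\epsilon_0\nabla(xy))]=0$. This means that $\phi$ depends only on $z$ and on $q=(1-\epsilon_0)x^2+(1+\epsilon_0)y^2$.

For $\omega_x=\omega_y$ the condition is satisfied with $\epsilon_0=0$. Equation (\ref{ideal}) is then correct for every $g$, and
\begin{equation}
\frac{\Theta}{\Theta_{rig}}=1-\Bigg[1+\frac{2\zeta(4)}{\zeta(3)^{4/3}}\,
\frac{(N\omega_z/\omega_x)^{1/3}}{\omega_x\langle x^2+y^2\rangle_0}\,\frac{(T/T_c)^4}{1-(T/T_c)^3}\Bigg]^{-1}+o(1).
\end{equation}
The crossover at $T\sim T_cN^{-1/12}$ predicted in \cite{stringari} thus survives the interaction, which enters only through the factor $\omega_x\langle x^2+y^2\rangle_0$. This factor is $1$ in the ideal gas. It is larger for $g>0$, by the virial identity $\omega_x^2\langle x^2\rangle_0=\|\partial_x\phi\|^2+\frac g2\int\phi^4$ and the uncertainty relation. Repulsion therefore always enhances the quenching at given $N$ and $T/T_c$.

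For $\omega_x\ne\omega_y$ and $g>0$ the inequality (\ref{strict}) is instead strict. Suppose that $\phi=\phi(q,z)$. Subtracting the values of (\ref{GP}) at two points with the same $q>0$ and $z$, one with $y=0$ and the other with $x=0$, we get
\begin{equation}
8\epsilon_0\,\partial_q^2\phi=\Big(\frac{\omega_y^2}{1+\epsilon_0}-\frac{\omega_x^2}{1-\epsilon_0}\Big)\phi .
\end{equation}
This excludes $\epsilon_0=0$. Being positive and decaying, $\phi$ must then be a Gaussian in $x$ and $y$, with widths independent of $z$. At fixed $z$ the ratio $h\phi/\phi$ would be a polynomial, which cannot equal $\mu-g\phi^2$. In a deformed trap Eq.~(\ref{ideal}) therefore overestimates $\Theta_{rig}-\Theta$ by an amount proportional to $N_0$, at every $T/T_c<1$. We have not evaluated this correction numerically. It may be small, since it vanishes for the Gaussian and for the Thomas-Fermi profile, which both have elliptic contours.

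The present analysis is restricted to the grand canonical ensemble, to bounded repulsive potentials and to the temperatures (\ref{range}), and it gives no rate for the remainder in (\ref{main}). A more difficult question concerns the regime where $g$ grows with $N$ so that $\mu$ is comparable to $T_c$. The condensate and the thermal cloud then overlap on the same length scale, and the mean field prediction of Ref.~\cite{gps} remains to be derived from the many-body problem.

\begin{thebibliography}{99}

\bibitem{exp} O.~M. Marag\`o et al., Phys. Rev. Lett. {\bf 84}, 2056 (2000); G. Hechenblaikner et al., Phys. Rev. Lett. {\bf 88}, 070406 (2002).

\bibitem{stringari} S. Stringari, Phys. Rev. Lett. {\bf 76}, 1405 (1996).

\bibitem{brosens} F. Brosens, J.~T. Devreese and L.~F. Lemmens, Phys. Rev. A {\bf 55}, 2453 (1997).

\bibitem{gps} S. Giorgini, L.~P. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 109}, 309 (1997).

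\bibitem{zambelli} F. Zambelli and S. Stringari, Phys. Rev. A {\bf 63}, 033602 (2001).

\bibitem{lsy} E.~H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. B {\bf 66}, 134529 (2002).

\bibitem{ls} E.~H. Lieb and R. Seiringer, Commun. Math. Phys. {\bf 264}, 505 (2006). See also P.~T. Nam, N. Rougerie and R. Seiringer, arXiv:1503.07061.

\bibitem{dsy} A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. {\bf 368}, 723 (2019).

\bibitem{nnrt} P.~T. Nam, M. Napi\'orkowski, J. Ricaud and A. Triay, Anal. PDE {\bf 15}, 1585 (2022), arXiv:2001.04364. The smallness of the scattering length assumed there is not needed for the upper bound; see the remark after Theorem 1.1 in C. Brennecke, B. Schlein and S. Schraven, arXiv:2102.11052.

\bibitem{ghg} V. Giovannetti, A.~S. Holevo and R. Garc\'{\i}a-Patr\'on, Commun. Math. Phys. {\bf 334}, 1553 (2015), arXiv:1312.2251.

\bibitem{cnumber} E.~H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. {\bf 94}, 080401 (2005).

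\bibitem{bfs} B. Brietzke, S. Fournais and J.~P. Solovej, Commun. Math. Phys. {\bf 376}, 323 (2020).

\bibitem{simon} B. Simon, {\it Functional Integration and Quantum Physics} (Academic Press, New York, 1979).

\bibitem{ginibre} J. Ginibre, in {\it Statistical Mechanics and Quantum Field Theory}, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

\bibitem{skc} P. Sindzingre, M.~L. Klein and D.~M. Ceperley, Phys. Rev. Lett. {\bf 63}, 1601 (1989).

\bibitem{leggett} A.~J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).

\end{thebibliography}
\end{document}
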